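\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator*{\E}{\mathbf{E}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\diag}{diag}

\title{A Short Proof of Average Case Column Subset Selection\\
for Entrywise $\ell_1$-Norm Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit column subset selection in the entrywise $\ell_1$-norm for an
$n\times n$ matrix $A=A^*+\Delta$, where $A^*$ has rank $k$ and $\Delta$ has
i.i.d.\ symmetric entries with a bounded $p$-th moment for some $p>1$. Song,
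Woodruff and Zhong showed that in nearly linear time one can find
$\poly(k/\epsilon)+O(k\log n)$ columns that fit $A$ with error at most
$(1+\epsilon)\|\Delta\|_1$. We give a short, self-contained proof. Our algorithm
returns a uniform sample together with one basis of locally maximal volume from
a randomly scaled sketch. It solves no regression problems and calls no other low
rank approximation algorithm. The analysis rests on Cramer's rule and the
inequalities of Markov and Chebyshev. It also removes the $O(k\log n)$ term, the
logarithmic factors in the running time, and the assumption that $k$ and
$1/\epsilon$ are $n^{o(1)}$.
\end{abstract}

\section{Introduction}

Approximating a data matrix by one of low rank is a basic task in numerical linear
algebra. When the error is measured in the Frobenius norm, the singular value
decomposition gives the optimum, and sketching gives a near-optimum in input
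sparsity time \cite{cw13,mm13,nn13}. When the data contain outliers, the entrywise
$\ell_1$-norm is often the better measure, but then the problem is NP-hard
\cite{gv18}. The first provable approximation, with ratio $\poly(k\log n)$ for rank
$k$, is due to \cite{swz17}, and a $(1+\epsilon)$-approximation in
$n^{\poly(k/\epsilon)}$ time was given in \cite{bbb19}.

In column subset selection, the approximation must be spanned by a few columns of
the input. A sequence of works \cite{cgk17,swz19b,mw21,wy23} brought the
$\ell_1$ approximation ratio down to about $\sqrt{k}$. In the worst case this is
essentially optimal, even with $\poly(k)$ columns \cite{swz17}. Song, Woodruff and
Zhong \cite{swz19a} showed that the ratio drops to $1+\epsilon$ when the input is a
low rank matrix plus i.i.d.\ noise, even if the noise has infinite variance. Their
proof uses eight lemmas and imports two algorithms, one for fast $\ell_1$-regression
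and one for worst-case column subset selection. We know of no other proof of their
theorem. Here we give a shorter one that imports nothing.

\medskip\noindent{\bf Notation.}
Let $[n]=\{1,\dots,n\}$. For a matrix $A$, we write $A_j$ for column $j$, $A^i$ for
row $i$, and $A_S$ for the submatrix of columns indexed by $S$. Matrix norms are
entrywise: $\|A\|_p^p=\sum_{i,j}|A_{i,j}|^p$. The cost of fitting column $j$ of the
input $A$ from the columns in $S$ is
\[
\cost_S(j)=\min_{x\in\R^S}\|A_Sx-A_j\|_1,
\qquad\text{so that}\qquad
\min_X\|A_SX-A\|_1=\sum_{j=1}^n\cost_S(j).
\]
Running times count operations on real numbers.

\subsection{Our Results}

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]\label{thm:intro}
Fix $p>1$. Let $A=A^*+\Delta\in\R^{n\times n}$, where $\rank(A^*)\le k$ and the
entries of $\Delta$ are i.i.d.\ and symmetric with
$\E|\Delta_{i,j}|^p=O((\E|\Delta_{i,j}|)^p)$. For any $\epsilon\in(0,1)$,
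Algorithm~\ref{alg:main} takes $O(n^2)+n\poly(k)$ time and returns a set $S$ of
$\poly(k/\epsilon)$ columns such that, with probability at least $99/100$,
\[
\min_X\|A_SX-A\|_1\le(1+\epsilon)\|\Delta\|_1 .
\]
\end{theorem}

This implies the main theorem of \cite{swz19a} (Theorems 1.1 and 2.13 there), which
has the same error and success probability, allows $\poly(k/\epsilon)+O(k\log n)$
columns and $\widetilde O(n^2+n\poly(k/\epsilon))$ time, and assumes
$k,1/\epsilon=n^{o(1)}$. As in that paper, the degree of the polynomial depends on
$p$. We have not optimized it, and for $p$ near $2$ our power of $k$ is larger than
theirs. We do not revisit their separate lower bound for Cauchy noise.

\subsection{Our Techniques}

We keep the plan of \cite{swz19a}: a uniform sample $I$ fits most columns almost
optimally, and a second set $Q$ fits the rest crudely. The simplification comes from
choosing $Q$ without looking at $I$.

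\paragraph{The exceptional columns need not be found.}
For all $j$ outside a small set $T$, the column $A^*_j$ is a combination of the
columns of $A^*_I$ with small coefficients. The reason is the maximum volume
argument of \cite{cgk17}, averaged over disjoint groups of columns as in
\cite{swz19a}. The set $T$ and the coefficients depend only on $A^*$ and $I$, so the
noise they pick up can be bounded in expectation.

The algorithm of \cite{swz19a} locates the exceptional columns by comparing
regression costs. Its analysis therefore controls individual columns with high
probability, which calls for truncating the noise, setting aside heavy columns, and
applying Bernstein's inequality with a union bound over tuples of columns. We instead
find one set $Q$ whose costs over \emph{all} columns are $\poly(k)\cdot n$ in $p$-th
power mean. Since $p>1$, H\"older's inequality shows that $Q$ is then cheap on every
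small set, including the unknown set $T$. None of the steps just listed is needed.

\paragraph{One basis gives the crude fit.}
We sketch the rows of $A$, scale the columns by heavy-tailed random weights, and take
for $Q$ a basis of locally maximal volume. Such a basis bounds the fitting
coefficients in $\ell_\infty$, and the random weights convert this into a bound in
$\ell_p$. A single lemma on random scaling (Lemma~\ref{lem:scale}) justifies both the
row sketch and the column weights, and it too follows from a maximum volume basis.

Random scaling from $\ell_p$ to $\ell_\infty$ goes back to \cite{ako11,and17}. Up to
the law of the weights, our row sketch is that of Woodruff and Zhang \cite{wz13}, who
built on \cite{mm13}. Lemma~\ref{lem:scale} is a variant, with a larger distortion, of
their no-contraction bound. We replace their net argument by a leave-one-out count in
the spirit of \cite{gw01,clm15}. Selecting columns from a sketch appears in
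\cite{swz17,jll21}, and scaling the points before selecting a subset in $\ell_\infty$
appears in \cite{ekm24}; the guarantees in these works carry factors of $\log n$. An
$\ell_1$ guarantee free of such factors, in polynomial time, is given in \cite{mw21}.

\section{$\ell_1$-Norm Column Subset Selection}\label{sec:css}

Throughout, $k\ge1$, and we assume
\begin{equation}\label{eq:model}
\E|\Delta_{i,j}|=1,\qquad \E|\Delta_{i,j}|^p\le\mu,\qquad p\in(1,2).
\end{equation}
This is the normalization of \cite{swz19a}. It loses nothing, because the algorithm is
invariant under rescaling $A$ and a moment bound for $p$ implies one for smaller $p$.
The constants in $O(\cdot)$ depend only on $p$ and $\mu$. We put $\theta=1-1/p>0$.
All lemmas are proved in Appendix~\ref{sec:proofs}.

The algorithm has three ingredients, all standard.

\medskip\noindent{\bf Spanners.}
A set $Q$ of indices is a \emph{$c$-spanner} of vectors $b_1,\dots,b_N$ if
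$\{b_i\}_{i\in Q}$ is a basis of their span in which every $b_j$ has coefficients of
absolute value at most $c$. These are the barycentric spanners of \cite{ak08}.

\begin{lemma}[Spanners \cite{ak08}]\label{lem:spanner}
Every finite family of vectors has a $1$-spanner. A $2$-spanner of $N$ vectors in
$\R^m$ can be found in $N\poly(m)$ time.
\end{lemma}

\noindent{\bf Hashing.}
A \emph{CountSketch} $H\in\R^{m\times n}$ has independent columns, each with a single
nonzero entry, which is a uniform sign placed in a uniform row.

\begin{lemma}[CountSketch \cite{cw13,mm13,nn13}]\label{lem:cs}
For fixed $z\in\R^n$ we have $\E\|Hz\|_2^2=\|z\|_2^2$. If $m=4000k^2$ and $L$ is a
fixed subspace of dimension at most $k$, then with probability at least $0.999$,
$\|z\|_2\le2\|Hz\|_2$ for all $z\in L$.
\end{lemma}

\noindent{\bf Scaling.}
For $r\ge1$, an \emph{$r$-scaling} is a matrix $\diag(w_1,\dots,w_n)$ whose diagonal
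entries are independent with $\Pr[w_i>\lambda]=\lambda^{-r}$ for all $\lambda\ge1$.
Thus $w_i\ge1$, and $w_i$ is the $(-1/r)$-th power of a uniform number in $(0,1)$.

\medskip
In Algorithm~\ref{alg:main}, $C$ is a large constant depending on $p$ and $\mu$, and
all random choices are independent.

\begin{algorithm}[ht]
\caption{Column selection by sampling and one spanner}\label{alg:main}
\begin{algorithmic}[1]
\Procedure{SampleAndSpan}{$A\in\R^{n\times n},k,\epsilon$}
\Comment{Theorem~\ref{thm:main}}
\State Set $t=\lceil(Ck^8/\epsilon)^{1/\theta}\rceil$, $s=kt^2$ and $m=4000k^2$.
If $s\ge n$, return $[n]$.
\State Draw a uniformly random set $I\subset[n]$ of size $s$.
\State Draw a $1$-scaling $U$, a $p$-scaling $V$, and a CountSketch
$H\in\R^{m\times n}$.
\State Compute a $2$-spanner $Q$ of the columns of $HUAV$.
\State Return $S=I\cup Q$.
\EndProcedure
\end{algorithmic}
\end{algorithm}

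\noindent{\bf Running time.}
Each entry of $A$ contributes to one entry of $HUAV$, so this product takes
$O(n^2+nm)$ time. The spanner takes $n\poly(m)$ time, and drawing $I$ takes $O(n)$
time. The total is $O(n^2)+n\poly(k)$.

\subsection{Properties of the Noise Matrix}

We need two facts about the noise: a combination of its columns with small
coefficients is small, and its norms have the expected order of magnitude.

\begin{lemma}[Noise]\label{lem:noise}
Let $\Delta\in\R^{n\times n}$ have i.i.d.\ symmetric entries satisfying
\eqref{eq:model}.
\begin{enumerate}
\item[(a)] For fixed $x\in\R^n$, $\E\|\Delta x\|_1\le\mu^{1/p}n\|x\|_p$.
\item[(b)] If $n$ exceeds a constant depending on $p$ and $\mu$, then with probability
at least $0.998$ we have $\|\Delta\|_p^p\le1000\mu n^2$ and $\|\Delta\|_1\ge n^2/2$.
\end{enumerate}
\end{lemma}

\subsection{Properties of a Uniform Sample}

The next lemma supplies small coefficients for most columns. It does not involve the
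noise.

\begin{lemma}[Most columns have small coefficients]\label{lem:sample}
Let $\rank(A^*)\le k$, and let $I\subset[n]$ be a uniformly random set of size
$s=kt^2<n$. Let $T$ be the set of $j\notin I$ for which no $x\in\R^I$ satisfies
\begin{equation}\label{eq:small}
A^*_Ix=A^*_j\qquad\text{and}\qquad\|x\|_p\le k^{1/p}t^{-\theta}.
\end{equation}
Then $\E|T|\le n/t$.
\end{lemma}

\subsection{Properties of the Scaled Sketch}

After random scaling, the largest coordinate of a vector controls its $\ell_r$-norm,
simultaneously over a subspace.

\begin{lemma}[Random scaling]\label{lem:scale}
Let $W$ be an $r$-scaling, and let $L\subseteq\R^n$ be a fixed subspace of dimension at
most $d$, where $d\ge1$. With probability at least $0.999$,
\[
\|y\|_r\le1000\,d^2\,\|Wy\|_\infty\qquad\text{for all }y\in L.
\]
\end{lemma}

Applying this once to the column space of $A^*$ and once to the row space of $HUA$
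gives the crude fit. Here $\Delta$ can be any matrix.

\begin{lemma}[Crude fit of all columns]\label{lem:crude}
Fix $A=A^*+\Delta\in\R^{n\times n}$ with $\rank(A^*)\le k$. With probability at least
$0.994$ over $H$, $U$ and $V$, the set $Q$ in Algorithm~\ref{alg:main} satisfies
\[
\Big(\sum_{j=1}^n\cost_Q(j)^p\Big)^{1/p}=O\big(k^8n^{\theta}\|\Delta\|_p\big).
\]
\end{lemma}

\subsection{Main Result}

\begin{theorem}[Formal version of Theorem~\ref{thm:intro}]\label{thm:main}
Let $A=A^*+\Delta\in\R^{n\times n}$, where $A^*$ is a fixed matrix of rank at most $k$
and $\Delta$ has i.i.d.\ symmetric entries satisfying \eqref{eq:model}. Let
$\epsilon\in(0,1)$. Algorithm~\ref{alg:main} runs in $O(n^2)+n\poly(k)$ time and returns
$S\subseteq[n]$ with $|S|=O\big(k(k^8/\epsilon)^{2p/(p-1)}\big)$. With probability at
least $99/100$,
\[
\min_{X\in\R^{|S|\times n}}\|A_SX-A\|_1\le(1+\epsilon)\|\Delta\|_1 .
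\]
\end{theorem}

\begin{proof}
The running time was bounded above, and $|S|\le s+m$. If $s\ge n$, the error is zero.
So assume $n>s\ge C$, which makes $n$ large enough for Lemma~\ref{lem:noise}(b).

Let $T$ be as in Lemma~\ref{lem:sample}. For each $j\notin I\cup T$, choose $x_j$
satisfying \eqref{eq:small} as a function of $A^*$ and $I$ alone. Then
$A_Ix_j-A_j=\Delta_Ix_j-\Delta_j$. The columns in $I$ cost nothing, and we fit the
columns in $T$ from $Q$, so
\begin{equation}\label{eq:split}
\sum_{j=1}^n\cost_S(j)\le\|\Delta\|_1
+\sum_{j\notin I\cup T}\|\Delta_Ix_j\|_1+\sum_{j\in T}\cost_Q(j).
\end{equation}

Since $I$ is independent of $\Delta$, Lemma~\ref{lem:noise}(a) bounds the expectation
of the first sum on the right by $O(kt^{-\theta}n^2)$. By Markov's inequality, with
probability at least $0.998$ this sum is $O(kt^{-\theta}n^2)$ and also
$|T|\le1000n/t$. Assume this, together with the conclusions of
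Lemma~\ref{lem:noise}(b) and of Lemma~\ref{lem:crude}, the latter applied conditionally
on $\Delta$. The total failure probability is at most $0.002+0.002+0.006=0.01$. By
H\"older's inequality,
\[
\sum_{j\in T}\cost_Q(j)\le|T|^{\theta}\Big(\sum_{j=1}^n\cost_Q(j)^p\Big)^{1/p}
=O\big((n/t)^{\theta}\cdot k^8n^{\theta}n^{2/p}\big)=O(k^8t^{-\theta}n^2).
\]
Now $k^8t^{-\theta}\le\epsilon/C$, and the hidden constants do not depend on $C$. For
large $C$, the two sums on the right of \eqref{eq:split} therefore add up to at most
$\epsilon n^2/2\le\epsilon\|\Delta\|_1$.
\end{proof}

\appendix
\section{Missing Proofs in Section~\ref{sec:css}}\label{sec:proofs}

The first two proofs are textbook arguments, included so that nothing has to be
looked up.

\subsection{Proof of Lemma~\ref{lem:spanner}}
\begin{proof}
Let the span have dimension $d$; if $d=0$, take $Q=\emptyset$. By Cramer's rule,
replacing a basis vector $b_i$ by $b_j$ multiplies the volume of the basis by the
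absolute value of the coefficient of $b_i$ in $b_j$. So a basis of maximum volume is a
$1$-spanner.

To compute a $2$-spanner, pick $d$ vectors greedily, each farthest from the span of the
previous ones, at distances $\delta_1,\dots,\delta_d$. Their volume is
$\prod_\ell\delta_\ell$. In the associated Gram--Schmidt basis, coordinate $\ell$ of
every $b_j$ is at most $\delta_\ell$ in absolute value, so no basis has volume above
$d!\prod_\ell\delta_\ell$. While some coefficient exceeds $2$ in absolute value, make
the corresponding replacement. There are at most $\log_2d!$ replacements, and each step
takes $N\poly(m)$ time.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:cs}}
\begin{proof}
The matrix $H^\top H$ has unit diagonal, and its entries above the diagonal are
uncorrelated with mean $0$ and variance $1/m$. This gives the first claim. If the
columns of $Y$ are an orthonormal basis of $L$, it also gives
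\[
\E\|Y^\top H^\top HY-\mathrm{Id}\|_2^2
=\frac1m\sum_{a<b}\|(Y^a)^\top Y^b+(Y^b)^\top Y^a\|_2^2
\le\frac4m\sum_{a<b}\|Y^a\|_2^2\|Y^b\|_2^2\le\frac{2k^2}{m}.
\]
By Markov's inequality, this Frobenius norm exceeds $3/4$ with probability at most
$32k^2/(9m)<0.001$. Otherwise $\|Hz\|_2^2\ge\|z\|_2^2/4$ for all $z\in L$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:noise}}
\begin{proof}
(a) Let $(\xi_1,\dots,\xi_n)$ be a row of $\Delta$, and let $\sigma_1,\dots,\sigma_n$ be
independent uniform signs. By symmetry, Cauchy--Schwarz over the signs, $p\le2$, and
Jensen's inequality, in that order,
\[
\E\Big|\sum_ix_i\xi_i\Big|=\E\Big|\sum_i\sigma_ix_i\xi_i\Big|
\le\E\Big(\sum_i|x_i\xi_i|^2\Big)^{1/2}
\le\E\Big(\sum_i|x_i\xi_i|^p\Big)^{1/p}\le\mu^{1/p}\|x\|_p .
\]
Now sum over the $n$ rows.

(b) The first bound fails with probability at most $0.001$ by Markov's inequality. For
the second, let $M^{p-1}=4\mu$ and $Z_{i,j}=\min(|\Delta_{i,j}|,M)$. Since
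$|\Delta_{i,j}|-Z_{i,j}\le|\Delta_{i,j}|^p/M^{p-1}$, we have $\E Z_{i,j}\ge3/4$. By
Chebyshev's inequality, $\Pr[\sum_{i,j}Z_{i,j}<n^2/2]\le16M^2/n^2$, which is at most
$0.001$ when $n\ge127M$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:sample}}
\begin{proof}
For each $J\subseteq[n]$ of size $s+1$, fix sets $Q_1,\dots,Q_t$, where $Q_\ell$ is a
$1$-spanner of the columns of $A^*$ indexed by
$J\setminus(Q_1\cup\dots\cup Q_{\ell-1})$. These sets are disjoint, and each has at most
$k$ elements.

Draw $j$ uniformly from $[n]\setminus I$ and put $J=I\cup\{j\}$. Given $J$, the index
$j$ is uniform in $J$, so it lies in some $Q_\ell$ with probability at most
$kt/(s+1)\le1/t$. Suppose it does not. Then every $Q_\ell$ is contained in $I$ and
represents $A^*_j$ with coefficients in $[-1,1]$. The average $x$ of these $t$
representations has at most $kt$ nonzero entries, each at most $1/t$ in absolute value.
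Hence $\|x\|_p\le(kt)^{1/p}/t=k^{1/p}t^{-\theta}$, and $j\notin T$. We conclude that
$\E|T|=(n-s)\Pr[j\in T]\le n/t$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:scale}}
\begin{proof}
Write $W=\diag(w_1,\dots,w_n)$ and define
\[
\gamma_j=\max\big\{|y_j|\;:\;y\in L,\ |y_j|\le1,\
|w_iy_i|\le1\text{ for all }i\ne j\big\}\in[0,1].
\]
Note that $\gamma_j$ is independent of $w_j$. Since $w_j\ge1$, every $y\in L$ with
$\|Wy\|_\infty\le1$ has $|y_j|\le\gamma_j$ for all $j$. It therefore suffices to bound
$\sum_j\gamma_j^r$.

Let $P$ be a $1$-spanner of the $n$ linear functionals $y\mapsto w_jy_j$ on $L$, so that
$|P|\le d$. If $j\notin P$ and $y$ attains $\gamma_j$, then
$w_j\gamma_j\le\sum_{i\in P}|w_iy_i|\le d$. Thus at most $d$ indices satisfy
$w_j\gamma_j>d$. Taking expectations, and using independence and $\gamma_j\le1\le d$,
\[
d\ge\sum_{j=1}^n\Pr[w_j\gamma_j>d]=\sum_{j=1}^n\E\big[(\gamma_j/d)^r\big].
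\]
By Markov's inequality, $\sum_j\gamma_j^r\le1000d^{r+1}\le(1000d^2)^r$ with probability
at least $0.999$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:crude}}
\begin{proof}
Write $U=\diag(u_i)$, $V=\diag(v_j)$, $G=HU$ and $B=GA$. Put $\kappa=2000k^2$ and
\[
\eta_j=\|\Delta_j\|_1+\kappa\|G\Delta_j\|_2 .
\]

\emph{Step 1: a linear relation in $B$ holds approximately in $A$.}
Let $L$ be the column space of $A^*$. Apply Lemma~\ref{lem:scale} to $L$ with $r=1$, and
Lemma~\ref{lem:cs} to $UL$. With probability at least $0.998$, all $y\in L$ satisfy
$\|y\|_1\le1000k^2\|Uy\|_2\le\kappa\|Gy\|_2$. If $Bx=0$, then $GA^*x=-G\Delta x$, and so
\begin{equation}\label{eq:kernel}
\|Ax\|_1\le\|\Delta x\|_1+\kappa\|GA^*x\|_2
=\|\Delta x\|_1+\kappa\|G\Delta x\|_2\le\sum_j\eta_j|x_j| .
\end{equation}

\emph{Step 2: the size of $\eta$.}
The event $\mathcal E=\{\max_iu_i\le1000n\}$ has probability at least $0.999$, and
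$\E[u_i^p\mathbf 1_{\mathcal E}]\le\int_1^{1000n}\lambda^{p-2}\,d\lambda=O(n^{p-1})$.
For fixed $z$, Lemma~\ref{lem:cs} and $p\le2$ give
$\E\|Hz\|_2^p\le\|z\|_2^p\le\|z\|_p^p$. Hence
\[
\E\Big[\mathbf 1_{\mathcal E}\sum_j\|G\Delta_j\|_2^p\Big]
\le\sum_{i,j}\E[u_i^p\mathbf 1_{\mathcal E}]\,|\Delta_{i,j}|^p
=O(n^{p-1}\|\Delta\|_p^p).
\]
Also $\|\Delta_j\|_1^p\le n^{p-1}\|\Delta_j\|_p^p$. By Markov's inequality, with
probability at least $0.998$,
\begin{equation}\label{eq:eta}
\|\eta\|_p=O(k^2n^{\theta}\|\Delta\|_p).
\end{equation}

\emph{Step 3: the coefficients.}
Fix $G$, and with it $B$ and $\eta$. The columns of $B_Q$ are a basis of the column
space of $B$, so $B=B_QX$ for a unique $X\in\R^{Q\times n}$. Since $B_Q$ has a left
inverse, every row $X^i$ lies in the row space of $B$. This space has dimension at most
$m$ and does not depend on $V$. Since $Q$ is a $2$-spanner of the vectors $v_jB_j$, we
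have $|X_{i,j}|v_j\le2v_i$ for all $i\in Q$ and $j\in[n]$. So Lemma~\ref{lem:scale} with
$r=p$ shows that, with probability at least $0.999$,
\[
\|X^i\|_p\le2000m^2v_i\qquad\text{for all }i\in Q.
\]
For any $\lambda>0$, a union bound gives
$\Pr[\max_i\eta_iv_i>\lambda]\le\|\eta\|_p^p/\lambda^p$. So
$\max_i\eta_iv_i\le1000\|\eta\|_p$ with probability at least $0.999$.

All the events in the three steps hold together with probability at least $0.994$.
Applying \eqref{eq:kernel} to the relation $B_j-B_QX_j=0$ gives
$\cost_Q(j)\le\eta_j+\sum_{i\in Q}\eta_i|X_{i,j}|$. Take the $\ell_p$-norm over $j$ and
use $|Q|\le m$:
\[
\Big(\sum_j\cost_Q(j)^p\Big)^{1/p}
\le\|\eta\|_p+\sum_{i\in Q}\eta_i\|X^i\|_p
\le\|\eta\|_p+2000m^3\max_i\eta_iv_i=O(m^3\|\eta\|_p).
\]
The lemma now follows from \eqref{eq:eta} and $m=4000k^2$.
\end{proof}

\end{document}
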